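\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathbf D}
\newcommand{\cc}{\mathsf c}
\newcommand{\dd}{\mathsf d}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dS}{\,\mathrm dS}
\DeclareMathOperator{\di}{div}
\allowdisplaybreaks

\title{A Picard iteration for global strong solutions of a damage model
in two-dimensional viscoelastic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

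\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Farshbaf-Shaker and Heinemann on
global-in-time strong solutions of a phase field model for irreversible damage
in two-dimensional viscoelastic media under boundary forces. After elimination
of the displacement, the damage rate is an explicit function of the damage
history. We show that this function grows at most linearly in $W^{2,4/3}$, and
deduce that the Picard iteration converges on the whole time interval. The
argument needs fewer structural assumptions than the original one, and it
extends uniqueness and continuous dependence to damage-dependent viscosities.
In the last part we derive the consequences for optimal boundary control.
\end{abstract}

\noindent{\it Keywords:} damage, phase field, Kelvin--Voigt material, strong
solutions, Picard iteration, boundary control.

\section{Introduction}

Phase field models in the spirit of \textsc{Fr\'emond} and \textsc{Nedjar}
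\cite{FN96} record the integrity of a solid in a scalar variable on which
stiffness and viscosity depend. Two features make strong solutions hard to
obtain for large times: the variable may only decrease, and it is driven by a
quadratic function of the strain. Motivated by the control of damage through
boundary loads, \textsc{Farshbaf-Shaker} and \textsc{Heinemann} \cite{FH15}
overcame both difficulties for a planar model with a viscous gradient term. The
purpose of this paper is a simpler proof of their theorem.

The problem is the following.
\textit{On a body $\Omega$ with boundary $\Gamma$ and outer normal $\nu$, and
for an arbitrary $T>0$, determine a displacement $u$ and a damage variable
$\chi$ with}
\begin{subequations}\label{eq:sys}
\begin{align}
&u_{tt}-\di\big(\cc(\chi)\CC\e(u)+\dd(\chi)\DD\e(u_t)\big)=\ell
 &&\textit{in }Q:=\Omega\times(0,T),\label{eq:u}\\
&\chi_t-\Delta\chi_t-\Delta\chi+\xi+\tfrac12\cc'(\chi)\CC\e(u):\e(u)+f'(\chi)=0
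 &&\textit{in }Q,\label{eq:chi}
\end{align}
\end{subequations}
\textit{where}
\begin{equation}\label{eq:xi}
\xi\in\partial I_{(-\infty,0]}(\chi_t)\qquad\textit{in }Q,
\end{equation}
\textit{subject to}
\begin{subequations}\label{eq:ibc}
\begin{align}
&u(0)=u^0,\quad u_t(0)=v^0,
 &&\big(\cc(\chi)\CC\e(u)+\dd(\chi)\DD\e(u_t)\big)\nu=b
 \ \textit{ on }\Sigma:=\Gamma\times(0,T),\label{eq:ibcu}\\
&\chi(0)=\chi^0,
 &&\nabla(\chi+\chi_t)\cdot\nu=0\ \textit{ on }\Sigma.\label{eq:ibcchi}
\end{align}
\end{subequations}
Here $\e(u)$ is the symmetric gradient, $\cc(\chi)\CC$ and $\dd(\chi)\DD$ are
the stiffness and viscosity tensors, and $\ell$ and $b$ are volume and boundary
forces. The inclusion \eqref{eq:xi} expresses irreversibility. It means
$\chi_t\le0$, $\xi\ge0$ and $\xi\chi_t=0$.

Our approach is to solve the linear equation \eqref{eq:u} for $u$ and the
elliptic inclusion \eqref{eq:chi}, \eqref{eq:xi} for $\chi_t$. This leaves one
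explicit evolution equation for $\chi$. Put
$Z(t)=1+\|\chi_t\|_{L^2(0,t;W^{1,4})}$. For \emph{every} given $\chi$, whether
or not it obeys the damage law, we prove that $W=|\e(u(t))|^2$ satisfies
\[
\|W\|_{L^1}\le C,\qquad \|W\|_{L^2}\le CZ(t)^2,\qquad\text{and hence}\qquad
\|W\|_{L^{4/3}}\le CZ(t).
\]
The elliptic inclusion takes $L^{4/3}$-bounds to $W^{2,4/3}$-bounds, and
$W^{2,4/3}\hookrightarrow W^{1,4}$ in the plane. The equation for $\chi$
therefore has linear growth and can be solved like an ordinary differential
equation.

The results are as follows.
\begin{itemize}
\item[--] Theorem \ref{thm:ex} gives global strong solutions of
\eqref{eq:sys}--\eqref{eq:ibc} and of its $\beta$-regularizations, with bounds
independent of $\beta$. It contains the main theorem of \cite{FH15}
(Theorem 2.11 there; we refer throughout to the version of September 2016). The
hypotheses $\cc\ge0$ and $\DD=\mu\CC$ and the convex-concave splitting of $\cc$
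are not needed, and we obtain in addition $\chi_t\in L^\infty(0,T;H^2)$.
\item[--] Theorem \ref{thm:dep} and Corollary \ref{cor:uni} give continuous
dependence and uniqueness. These were proved in \cite{FH15} for $\dd\equiv1$ and
hold here without that restriction.
\item[--] Theorem \ref{thm:oc} recovers the existence and approximation of
optimal boundary controls.
\end{itemize}

We relate the argument to earlier work and name the ideas that we borrow.
\begin{itemize}
\item[--] The only previous proof known to us is that of \cite{FH15}; the
sequel \cite{FH18} quotes the result. That proof smooths the data, regularizes
\eqref{eq:xi}, discretizes in time and bootstraps through fractional Sobolev
spaces. It then proves a coupled higher-order estimate on short intervals,
patches these intervals together, and passes to two successive limits by
compactness and monotonicity. We replace these steps by one iteration, in which
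the constraint is handled once, in a stationary problem. From \cite{FH15} we keep
Ladyzhenskaya's inequality, the H\"older estimates for differences of solutions,
and the division by the scalar coefficient in the elliptic estimate (see also
\cite{HR15}).
\item[--] For related damage systems, strong solutions were constructed locally
in time in \cite{BS04,BSS05,LRR24}. The last of these papers treats the model
without $-\Delta\chi_t$, to which our method does not apply.
\item[--] Other damage models, with quasi-static force balance, have been
reduced to differential equations in Banach spaces by \textsc{Shutov} and
\textsc{S\"andig} \cite{SS06} and by \textsc{Meyer} and \textsc{Susu}
\cite{MS19}. Bounding iterates in a strong norm and proving convergence in a
weak one is a standard device, see \cite[Chapter 2]{Maj84}. Our contribution is
the linear growth estimate that makes this scheme global for
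\eqref{eq:sys}--\eqref{eq:ibc}.
\item[--] The $L^p$-bound for the monotone term in Lemma \ref{lem:res} is
classical, cf.\ \textsc{Brezis} and \textsc{Strauss} \cite{BS73}, and we include
its proof. The related Lewy--Stampacchia inequality was applied to
unidirectional evolutions in \cite{AK19}.
\end{itemize}

\noindent\textbf{Structure of the paper}\\
Subsections \ref{sec:ass} and \ref{sec:notion} fix the setting. The existence
proof is contained in Subsection \ref{sec:ex}. Continuous dependence follows in
Subsection \ref{sec:dep}, and the control problem is treated in
Section \ref{sec:oc}.

\section{Analysis of the evolution system}

We first solve for the damage rate (Lemma \ref{lem:res}) and for the
displacement (Lemmas \ref{lem:first} and \ref{lem:second}). Then we estimate the
reduced equation (Lemma \ref{lem:h}) and iterate (Theorem \ref{thm:ex}).

\subsection{Assumptions and notation}\label{sec:ass}

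The following hypotheses are in force everywhere. Each is implied by the
hypotheses of \cite{FH15}.
\begin{enumerate}
\item[\textbf{(A1)}] $\Omega\subset\R^n$ is a bounded domain of class $C^2$, and
$n\in\{1,2\}$.
\item[\textbf{(A2)}] $\cc\in C^1(\R)$ is bounded, $\cc'$ is bounded and
Lipschitz, and $\CC$ is a linear map of $\R^{n\times n}_{\rm sym}$ into itself.
\item[\textbf{(A3)}] $\dd\in C^1(\R)$ and $\dd'$ are bounded, $\inf\dd>0$, and
$\DD$ is a symmetric positive definite linear map of $\R^{n\times n}_{\rm sym}$
into itself.
\item[\textbf{(A4)}] $f\in C^1(\R)$ and $f'$ is Lipschitz.
\end{enumerate}
Function spaces are taken over $\Omega$ unless stated otherwise, and we omit
their target spaces. Set
$H^2_N:=\{z\in H^2:\nabla z\cdot\nu=0\text{ on }\Gamma\}$ and
\begin{gather*}
\cU:=H^1(0,T;H^2)\cap W^{1,\infty}(0,T;H^1)\cap H^2(0,T;L^2),\qquad
\cX:=H^1(0,T;H^2),\\
\cB:=L^2(0,T;H^{1/2}(\Gamma))\cap H^1(0,T;L^2(\Gamma)).
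\end{gather*}
As in \cite{FH15}, the data satisfy
\begin{equation}\label{eq:data}
(u^0,v^0,\chi^0,b,\ell)\in H^2\times H^1\times H^2_N\times\cB\times L^2(Q).
\end{equation}
Let $M$ be a bound for their norm in this space. The positive constants $C$ and
$\kappa$ may depend on $T$, $M$ and the objects in (A1)--(A4). They never depend
on the time $t$, on the function $\chi$ or on the parameter $\beta$ below.

We use Korn's inequality, the trace and extension theorems for $H^1$, the
embeddings
\[
H^2\hookrightarrow W^{2,4/3}\hookrightarrow W^{1,4}\hookrightarrow
C(\overline\Omega),\qquad H^1\hookrightarrow L^4,\qquad
L^{4/3}\hookrightarrow(H^1)',
\]
and Ladyzhenskaya's inequality \cite{Lad59}
\begin{equation}\label{eq:lad}
\|y\|_{L^4}^2\le C\|y\|_{L^2}\|y\|_{H^1}.
\end{equation}
We also need three textbook facts on linear problems.
\begin{enumerate}
\item[\textbf{(L1)}] For $h\in L^2$, the weak solution of $z-\Delta z=h$,
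$\nabla z\cdot\nu=0$ lies in $H^2_N$, and $\|z\|_{W^{2,p}}\le C\|h\|_{L^p}$ for
$p\in\{4/3,2\}$ \cite[Theorem 2.4.2.7]{Gr85}.
\item[\textbf{(L2)}] The constant-coefficient operator
$v\mapsto(v-\di\DD\e(v),\,\DD\e(v)\nu)$ is an isomorphism from $H^2$ onto
$L^2\times H^{1/2}(\Gamma)$ (Lax--Milgram and \cite[Theorem 4.18]{McL00}).
\item[\textbf{(L3)}] (Method of continuity \cite[Theorem 5.2]{GT01}.) Let
$L_\theta=(1-\theta)L_0+\theta L_1$ be bounded linear operators between Banach
spaces which are bounded below uniformly in $\theta\in[0,1]$. If $L_0$ is onto,
so is $L_1$.
\end{enumerate}

\subsection{Notions of solution}\label{sec:notion}

\begin{definition}[$\beta$-regularization]
For $\beta\in(0,1)$ let $I_\beta:\R\to\R$ be convex with Lipschitz derivative
and zero on $(-\infty,0]$. Suppose that $I_\beta(r)\to\infty$ as
$\beta\downarrow0$ for each $r>0$. We put $\gamma_\beta:=I_\beta'$ and
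$\gamma_0:=\partial I_{(-\infty,0]}$.
\end{definition}

\begin{definition}[Strong solutions]
Let $\beta\in[0,1)$. A strong solution is a pair $(u,\chi)\in\cU\times\cX$ for
which \eqref{eq:sys} and \eqref{eq:ibc} hold almost everywhere, with some
$\xi\in L^2(Q)$ such that $\xi\in\gamma_\beta(\chi_t)$ a.e.\ in $Q$.
\end{definition}

\begin{remark}\label{rem:N}
By \eqref{eq:ibcchi} and \eqref{eq:data}, the trace $q=\nabla\chi\cdot\nu$ of a
strong solution satisfies $q_t+q=0$ and $q(0)=0$. Hence $q=0$, and $\chi$
belongs to
\[
\cX_N:=\{\chi\in H^1(0,T;H^2_N):\chi(0)=\chi^0\}.
\]
Conversely, every $\chi\in\cX_N$ satisfies \eqref{eq:ibcchi}.
\end{remark}

\subsection{Existence of solutions}\label{sec:ex}

\subsubsection{Existence for the elliptic inclusion}

\begin{lemma}\label{lem:res}
Let $\beta\in[0,1)$ and $h\in L^2$. There is a unique $z=:R_\beta h\in H^2_N$
with $z-\Delta z+\gamma_\beta(z)\ni h$ a.e.\ in $\Omega$. It satisfies
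\begin{align}
\|R_\beta h\|_{W^{2,p}}&\le C\|h\|_{L^p},\qquad p\in\{4/3,2\},\label{eq:Rp}\\
\|R_\beta h_1-R_\beta h_2\|_{H^1}&\le\|h_1-h_2\|_{(H^1)'}.\label{eq:Rlip}
\end{align}
Moreover, $R_\beta h\to R_0h$ in $H^1$ as $\beta\downarrow0$.
\end{lemma}

\begin{proof}
Subtract the inclusions for two solutions and test with their difference. Since
$\gamma_\beta$ is monotone, this gives \eqref{eq:Rlip} and uniqueness.

For $\beta>0$, let $z$ minimize the convex coercive functional
$\int_\Omega(\frac12|\nabla z|^2+\frac12z^2+I_\beta(z)-hz)\dx$ on $H^1$. Then
$z-\Delta z=h-\xi$ with $0\le\xi:=\gamma_\beta(z)\in L^2$, and $z\in H^2_N$ by
(L1). For $\delta>0$ we have $\xi(\delta+\xi)^{p-2}=\psi(z)$ with a
nondecreasing Lipschitz function $\psi$ vanishing at $0$. Thus
$\int_\Omega(z-\Delta z)\psi(z)\dx\ge0$, and so
\[
\int_\Omega\xi^2(\delta+\xi)^{p-2}\dx\le\int_\Omega|h|\,\xi^{p-1}\dx
\le\|h\|_{L^p}\|\xi\|_{L^p}^{p-1}.
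\]
As $\delta\downarrow0$ we get $\|\xi\|_{L^p}\le\|h\|_{L^p}$, and (L1) yields
\eqref{eq:Rp}.

Denote these solutions by $(z_\beta,\xi_\beta)$. Every sequence
$\beta\downarrow0$ has a subsequence along which $z_\beta\to z$ weakly in
$H^2_N$, hence uniformly and strongly in $H^1$. Then
$\xi_\beta\to\xi:=h-z+\Delta z$ weakly in $L^2$, so $\xi\ge0$. If $z>2r>0$ on
a nonempty open set, then $\xi_\beta\ge\gamma_\beta(r)\ge I_\beta(r)/r\to\infty$
there, contrary to the $L^2$-bound. Hence $z\le0$. Since
$\int_\Omega\xi z\dx=\lim\int_\Omega\xi_\beta z_\beta\dx\ge0$, it follows that
$\xi z=0$. So $z$ is the unique solution for $\beta=0$, and it inherits
\eqref{eq:Rp}.
\end{proof}

\subsubsection{Existence for the force balance with given damage}

Fix any $\chi\in\cX_N$ and write
\[
a:=\cc(\chi),\quad m:=\dd(\chi),\quad\sigma(w):=a\CC\e(w)+m\DD\e(w_t),\quad
Z(t):=1+\|\chi_t\|_{L^2(0,t;W^{1,4})}.
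\]
By (A2) and (A3) we have, for $0\le s\le t\le T$,
\begin{gather}
|a|\le C,\qquad\kappa\le m\le C,\qquad
\|\nabla a(s)\|_{L^4}+\|\nabla m(s)\|_{L^4}\le CZ(t),\label{eq:cx}\\
\|a_t\|_{L^2(0,t;L^\infty)}+\|m_t\|_{L^2(0,t;L^\infty)}\le CZ(t).\label{eq:ct}
\end{gather}
We state the basic estimate with an additional stress $G$, which will be needed
for differences of solutions.

\begin{lemma}[First a priori estimate]\label{lem:first}
Let $V$ be a closed subspace of $H^1$ and $G\in L^2(Q)$. Suppose that
$w\in H^1(0,T;V)\cap H^2(0,T;L^2)$ satisfies, at almost every time,
\begin{equation}\label{eq:weak}
\int_\Omega\big(w_{tt}\cdot\varphi+(\sigma(w)+G):\e(\varphi)\big)\dx
=\int_\Omega\ell\cdot\varphi\dx+\int_\Gamma b\cdot\varphi\dS
\qquad\text{for all }\varphi\in V.
\end{equation}
Then $E_t(w):=\|w_t(t)\|_{L^2}+\|w(t)\|_{H^1}+\|w_t\|_{L^2(0,t;H^1)}$ obeys
\[
E_t(w)\le C\big(\|w(0)\|_{H^1}+\|w_t(0)\|_{L^2}+\|\ell\|_{L^2(Q)}
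+\|b\|_{L^2(\Sigma)}+\|G\|_{L^2(0,t;L^2)}\big),
\]
where $C$ is independent of $\chi$, $V$ and $M$.
\end{lemma}

\begin{proof}
Take $\varphi=w_t$ and put $y:=\|w_t\|_{L^2}^2+\|w\|_{H^1}^2$. The pointwise
bounds on $a$ and $m$ and the inequalities of Korn and Young give
\[
y'+\kappa\|w_t\|_{H^1}^2\le
C\big(y+\|\ell\|_{L^2}^2+\|b\|_{L^2(\Gamma)}^2+\|G\|_{L^2}^2\big).
\]
Now apply Gronwall's lemma.
\end{proof}

\begin{lemma}[Second a priori estimate]\label{lem:second}
Problem \eqref{eq:u}, \eqref{eq:ibcu} has a unique solution $u=:u[\chi]\in\cU$.
For all $t\in[0,T]$,
\begin{equation}\label{eq:second}
\|u(t)\|_{H^1}\le C,\qquad\|u(t)\|_{H^2}\le CZ(t)^2,\qquad\|u\|_{\cU}\le CZ(T)^2.
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:first}. In the estimates below, $t$ is
arbitrary and $Z:=Z(t)\ge1$.

\medskip\noindent\textit{\underline{Step 1:} a weak solution with
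$u_{tt}\in L^2(Q)$.}
Choose increasing finite-dimensional subspaces $V\subset H^1$ which contain
$u^0$ and $v^0$ and have dense union. On each of them, \eqref{eq:weak} with
$G=0$ is a linear system of ordinary differential equations. Let
$u\in H^2(0,T;V)$ be its solution with initial values $u^0,v^0$, and set
$v:=u_t$. Lemma \ref{lem:first} gives
\begin{equation}\label{eq:E}
E_s(u)\le C\qquad\text{for all }s\in[0,T].
\end{equation}
By \eqref{eq:E}, Korn's inequality and
$\cB\hookrightarrow C([0,T];L^2(\Gamma))$, the function
\[
P:=\int_\Omega\big(\tfrac12m\DD\e(v)+a\CC\e(u)\big):\e(v)\dx-\int_\Gamma b\cdot v\dS
\]
satisfies $P\ge\kappa\|v\|_{H^1}^2-C$ and $P(0)\le C$. The choice
$\varphi=v_t$ yields
\[
\|v_t\|_{L^2}^2+P'=\int_\Omega\big(\tfrac12m_t\DD\e(v)+a_t\CC\e(u)\big):\e(v)\dx
+\int_\Omega\big(a\CC\e(v):\e(v)+\ell\cdot v_t\big)\dx-\int_\Gamma b_t\cdot v\dS.
\]
Put $Y:=\max_{s\le t}\|v(s)\|_{H^1}$ and integrate over $(0,s)$, $s\le t$. By
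\eqref{eq:ct} and \eqref{eq:E}, the first term on the right contributes at most
\[
C(1+Y)\int_0^t\big(\|m_t\|_{L^\infty}+\|a_t\|_{L^\infty}\big)\|v\|_{H^1}\ds
\le C(1+Y)Z,
\]
and the others at most $C+\frac12\|v_t\|_{L^2(0,s;L^2)}^2$. Thus
$Y^2+\|v_t\|_{L^2(0,t;L^2)}^2\le C(1+Y)Z$, and Young's inequality gives
\begin{equation}\label{eq:utt}
\|u_t\|_{L^\infty(0,t;H^1)}+\|u_{tt}\|_{L^2(0,t;L^2)}\le CZ.
\end{equation}
The problem is linear, so a weak limit of these approximations solves
\eqref{eq:weak} with $V=H^1$ and $G=0$. We call it $u$ from now on. It has the
initial values $u^0,v^0$ and satisfies \eqref{eq:E} and \eqref{eq:utt}.

\medskip\noindent\textit{\underline{Step 2:} an $H^2$-estimate without inertia.}
Let $w\in H^1(0,T;H^2)$ and
\begin{equation}\label{eq:qs}
w_t-\di\sigma(w)=F\ \text{ in }Q,\qquad\sigma(w)\nu=g\ \text{ on }\Sigma.
\end{equation}
With $S:=(a/m)\CC\e(w)$ we have $\DD\e(w_t)=\sigma(w)/m-S$, and therefore
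\[
\di\DD\e(w_t)=\frac{w_t-F}{m}+\sigma(w)\nabla\frac1m-\di S,\qquad
\DD\e(w_t)\nu=\frac gm-S\nu.
\]
On $(0,t)$, by \eqref{eq:cx}, both factors $\phi=1/m$ and $\phi=a/m$ satisfy
$\|\phi y\|_{H^1}\le C(\|y\|_{H^1}+Z\|y\|_{L^4})$. We apply this to
$y=\CC\e(w)$ and to an $H^1$-extension of $g$. Since $\nu$ is of class $C^1$,
(L2) gives, a.e.\ in $(0,t)$,
\begin{align*}
\|w_t\|_{H^2}\le C\big(&\|w\|_{H^2}+\|w_t\|_{L^2}+\|F\|_{L^2}
+Z\|g\|_{H^{1/2}(\Gamma)}\\
&+Z\|\e(w)\|_{L^4}+Z\|\e(w_t)\|_{L^4}\big).
\end{align*}
By \eqref{eq:lad},
$Z\|\e(y)\|_{L^4}\le\delta\|y\|_{H^2}+C\delta^{-1}Z^2\|y\|_{H^1}$ for all
$\delta>0$. We use this for $y=w$ and $y=w_t$ and absorb $\delta\|w_t\|_{H^2}$.
The coefficient of $\|w\|_{H^2}$ is still independent of $Z$, so Gronwall's
lemma yields
\begin{equation}\label{eq:qs2}
\begin{split}
\|w(t)\|_{H^2}+\|w\|_{H^1(0,t;H^2)}\le C\big(&\|w(0)\|_{H^2}
+\|F\|_{L^2(0,t;L^2)}\\
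&+Z\|g\|_{L^2(0,t;H^{1/2}(\Gamma))}+Z^2\|w\|_{H^1(0,t;H^1)}\big).
\end{split}
\end{equation}

\medskip\noindent\textit{\underline{Step 3:} regularity of $u$.}
If $w\in H^1(0,T;H^1)$ is merely a weak solution of \eqref{eq:qs}, testing with
$w_t$ gives $\|w_t\|_{H^1}\le C(\|w\|_{H^1}+\|F\|_{L^2}+\|g\|_{L^2(\Gamma)})$.
Hence
\begin{equation}\label{eq:qs1}
\|w\|_{H^1(0,T;H^1)}\le
C\big(\|w(0)\|_{H^1}+\|F\|_{L^2(Q)}+\|g\|_{L^2(\Sigma)}\big).
\end{equation}
Estimates \eqref{eq:qs2} and \eqref{eq:qs1} used only the property
\eqref{eq:cx} of the coefficients. They therefore hold, uniformly in
$\theta\in[0,1]$, for the stress $\sigma_\theta$ with coefficients $\theta a$
and $1-\theta+\theta m$. So the bounded operators
\begin{gather*}
L_\theta:H^1(0,T;H^2)\to H^2\times L^2(Q)\times L^2(0,T;H^{1/2}(\Gamma)),\\
L_\theta w:=\big(w(0),\,w_t-\di\sigma_\theta(w),\,\sigma_\theta(w)\nu\big),
\end{gather*}
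are bounded below uniformly in $\theta$. By (L2) and an integration in time,
$L_0$ is onto. By (L3), so is $L_1$.

The function $u$ of Step 1 is a weak solution of \eqref{eq:qs} with
$F=\ell+u_t-u_{tt}\in L^2(Q)$ and $g=b$. By \eqref{eq:qs1}, weak solutions are
determined by their data, so $u=L_1^{-1}(u^0,F,b)\in H^1(0,T;H^2)$. Thus
$u\in\cU$ solves \eqref{eq:u} and \eqref{eq:ibcu} almost everywhere. Inserting
\eqref{eq:E} and \eqref{eq:utt} into \eqref{eq:qs2}, we obtain
\eqref{eq:second}.
\end{proof}

\subsubsection{Existence for the coupled system}

For $\chi\in\cX_N$ and $u=u[\chi]$ define
\[
h[\chi]:=\Delta\chi-\tfrac12\cc'(\chi)\CC\e(u):\e(u)-f'(\chi)\in C([0,T];L^2).
\]
By Lemma \ref{lem:res}, the function $t\mapsto R_\beta h[\chi](t)$ is continuous
in $H^1$ and bounded in $H^2_N$. It is thus weakly continuous in $H^2_N$ and
belongs to $L^\infty(0,T;H^2_N)$. By Remark \ref{rem:N}, the strong solutions
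are exactly the pairs $(u[\chi],\chi)$ with $\chi\in\cX_N$ and
\begin{equation}\label{eq:ode}
\chi_t=R_\beta h[\chi].
\end{equation}

\begin{lemma}[Growth and Lipschitz estimates]\label{lem:h}\leavevmode
\begin{enumerate}
\item[(i)] For all $\chi\in\cX_N$ and $t\in[0,T]$,
\begin{align}
\|h[\chi](t)\|_{L^{4/3}}&\le C\big(1+\|\chi_t\|_{L^2(0,t;W^{2,4/3})}\big),
\label{eq:h1}\\
\|h[\chi](t)\|_{L^2}&\le C\big(Z(t)^2+\|\chi_t\|_{L^2(0,t;H^2)}\big).
\label{eq:h2}
\end{align}
\item[(ii)] For $i=1,2$, let $\chi_i\in\cX_N$, $u_i=u[\chi_i]$ and
$h_i=h[\chi_i]$ be formed with data $(u_i^0,v_i^0,\chi_i^0,b_i,\ell_i)$ as in
\eqref{eq:data}. Let $\rho$ be the distance of these data in
$H^1\times L^2\times H^1\times L^2(\Sigma)\times L^2(Q)$. If
$\|u_i\|_{\cU}\le K$, then
\begin{equation}\label{eq:h3}
E_t(u_1-u_2)+\|h_1(t)-h_2(t)\|_{(H^1)'}
\le C_K\big(\rho+\|(\chi_1-\chi_2)_t\|_{L^2(0,t;H^1)}\big),
\end{equation}
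where $C_K$ depends on $K$ but not on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{To (i):} Let $W:=|\e(u(t))|^2$. By \eqref{eq:second} and
\eqref{eq:lad},
\[
\|W\|_{L^1}\le C,\qquad\|W\|_{L^2}\le CZ(t)^2,\qquad
\|W\|_{L^{4/3}}\le\|W\|_{L^1}^{1/2}\|W\|_{L^2}^{1/2}\le CZ(t).
\]
For $p\in\{4/3,2\}$ we also have
\[
\|\Delta\chi(t)-f'(\chi(t))\|_{L^p}\le C\big(1+\|\chi(t)\|_{W^{2,p}}\big)
\le C\big(1+\|\chi_t\|_{L^2(0,t;W^{2,p})}\big).
\]
Both claims follow, since $\cc'$ is bounded and
$W^{2,4/3}\hookrightarrow W^{1,4}$.

\medskip\noindent\underline{To (ii):} Put $\zeta:=\chi_1-\chi_2$ and
$w:=u_1-u_2$, and let $r$ be the bracket on the right of \eqref{eq:h3}. Then
$\|\zeta(s)\|_{H^1}\le Cr$ for $s\le t$. The function $w$ solves
\eqref{eq:weak} with the coefficients of $\chi_1$, the forces $\ell_1-\ell_2$
and $b_1-b_2$, and
\[
G=\big(\cc(\chi_1)-\cc(\chi_2)\big)\CC\e(u_2)
+\big(\dd(\chi_1)-\dd(\chi_2)\big)\DD\e(\partial_tu_2).
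\]
We have $\|G\|_{L^2(0,t;L^2)}\le
C\|\zeta\|_{L^\infty(0,t;L^4)}\|u_2\|_{H^1(0,T;W^{1,4})}\le C_Kr$, so
Lemma \ref{lem:first} gives $E_t(w)\le C_Kr$. Next, $\zeta(t)\in H^2_N$ implies
$\|\Delta\zeta(t)\|_{(H^1)'}\le\|\zeta(t)\|_{H^1}$. We estimate the other terms
of $h_1-h_2$ in $L^{4/3}\hookrightarrow(H^1)'$ and find, at time $t$,
\begin{align*}
\|h_1-h_2\|_{(H^1)'}\le C\Big(&\|\zeta\|_{H^1}
+\|\zeta\|_{L^4}\|\e(u_2)\|_{L^4}^2\\
&+\big(\|\e(u_1)\|_{L^4}+\|\e(u_2)\|_{L^4}\big)\|\e(w)\|_{L^2}\Big)\le C_Kr.
\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:ex}
Assume (A1)--(A4) and \eqref{eq:data}. Both in the regularized case
$\beta\in(0,1)$ and in the limit case $\beta=0$ there is a strong solution
$(u,\chi)$ on $[0,T]$. It satisfies
$\nabla\chi\cdot\nu=\nabla\chi_t\cdot\nu=0$ on $\Sigma$ and
\begin{equation}\label{eq:apriori}
\|u\|_{\cU}+\|\chi\|_{W^{1,\infty}(0,T;H^2)}+\|\xi\|_{L^\infty(0,T;L^2)}\le C,
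\end{equation}
where $C$ is independent of $\beta$ and depends on the data only through $M$.
\end{theorem}

\begin{proof}
Starting from the function $\chi^0$, constant in time, define
$\chi^k\in\cX_N$ by
\[
\chi^{k+1}(t):=\chi^0+\int_0^tR_\beta h[\chi^k](s)\ds.
\]
By \eqref{eq:Rp} and \eqref{eq:h1}, the functions
$y_k(t):=\|\chi^k_t(t)\|_{W^{2,4/3}}^2$ satisfy
\begin{equation}\label{eq:volterra}
y_0=0,\qquad y_{k+1}(t)\le C\Big(1+\int_0^ty_k\ds\Big).
\end{equation}
By induction, $y_k(t)\le Ce^{Ct}$ with the same $C$. Hence $Z(T)\le C$ for all
iterates, and $\|u[\chi^k]\|_{\cU}\le C$ by \eqref{eq:second}. Now \eqref{eq:Rp}
and \eqref{eq:h2} show that the functions $\|\chi^k_t(t)\|_{H^2}^2$ satisfy
\eqref{eq:volterra} as well, with a new constant. So they too are bounded
uniformly in $k$ and $t$.

By \eqref{eq:Rlip} and \eqref{eq:h3} with $\rho=0$, the functions
$e_k(t):=\|\chi^{k+1}_t(t)-\chi^k_t(t)\|_{H^1}^2$ satisfy
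\[
e_0\le C,\qquad e_{k+1}(t)\le C\int_0^te_k\ds,\qquad\text{whence}\qquad
e_k(t)\le C\,\frac{(Ct)^k}{k!}.
\]
Thus $\chi^k$ converges in $C^1([0,T];H^1)$ to some $\chi$. Closed balls of
$H^2_N$ are weakly compact, so $\chi_t(t)\in H^2_N$ and
$\|\chi_t(t)\|_{H^2}\le C$ for all $t$. In particular $\chi\in\cX_N$ and
$\|u[\chi]\|_{\cU}\le C$. By \eqref{eq:Rlip} and \eqref{eq:h3} again,
$R_\beta h[\chi^k]\to R_\beta h[\chi]$ in $C([0,T];H^1)$. Hence $\chi$ solves
\eqref{eq:ode}. Finally, $\xi=h[\chi]-\chi_t+\Delta\chi_t$ is bounded in
$L^\infty(0,T;L^2)$ by \eqref{eq:h2}.
\end{proof}

\noindent\textbf{Remarks on the proof of Theorem \ref{thm:ex}}
\begin{enumerate}
\item[(i)] The $L^2$-estimate \eqref{eq:h2} is quadratic and by itself gives
only local existence. The exponent $4/3$ halves the power of $Z$, and for
$n\le2$ it still controls the norm that defines $Z$. The energy balance of the
coupled system is never used.
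\item[(ii)] The best constant in \eqref{eq:apriori} is nondecreasing in $M$ and
so has a continuous majorant. This is the form in which the estimate is stated
in \cite{FH15}. The same applies to $C_K$.
\end{enumerate}

\subsection{Continuous dependence on the data}\label{sec:dep}

\begin{theorem}[Continuous dependence]\label{thm:dep}
For $i=1,2$, let $(u_i,\chi_i)$ be a strong solution with parameter
$\beta_i\in[0,1)$ and $\|u_i\|_{\cU}\le K$. With the notation of
Lemma \ref{lem:h} (ii),
\begin{align*}
&\|u_1-u_2\|_{W^{1,\infty}(0,T;L^2)\cap H^1(0,T;H^1)}
+\|\chi_1-\chi_2\|_{H^1(0,T;H^1)}\\
&\qquad\le C_K\big(\rho+\|R_{\beta_1}h_2-R_{\beta_2}h_2\|_{L^2(0,T;H^1)}\big).
\end{align*}
In particular, the right-hand side is $C_K\rho$ if $\beta_1=\beta_2$.
\end{theorem}

\begin{proof}
Let $\zeta:=\chi_1-\chi_2$. By \eqref{eq:ode}, \eqref{eq:Rlip} and
\eqref{eq:h3},
\[
\|\zeta_t(t)\|_{H^1}\le C_K\big(\rho+\|\zeta_t\|_{L^2(0,t;H^1)}\big)
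+\|R_{\beta_1}h_2(t)-R_{\beta_2}h_2(t)\|_{H^1}.
\]
Squaring and applying Gronwall's lemma gives the bound for $\zeta$. The bound
for $u_1-u_2$ then follows from \eqref{eq:h3}.
\end{proof}

\begin{corollary}[Uniqueness]\label{cor:uni}
For each $\beta\in[0,1)$ and all data \eqref{eq:data} there is exactly one
strong solution, and it satisfies \eqref{eq:apriori}.
\end{corollary}

\section{Optimal control problem}\label{sec:oc}

We fix $u^0,v^0,\chi^0,\ell$ and write $\chi_\beta[b]$ for the damage variable of
the strong solution with boundary force $b$. We assume:
\begin{enumerate}
\item[\textbf{(O1)}] $\lambda_Q,\lambda_\Omega,\lambda_\Sigma\ge0$.
\item[\textbf{(O2)}] $\chi_Q\in L^\infty(Q)$ and $\chi_T\in L^\infty(\Omega)$.
\item[\textbf{(O3)}] $\cB_{adm}\subset\cB$ is nonempty, bounded and weakly
closed.
\end{enumerate}
For $\beta\in[0,1)$, problem $(P_\beta)$ consists in minimizing over
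$\cB_{adm}$ the cost
\[
j_\beta(b):=\frac{\lambda_Q}2\|\chi_\beta[b]-\chi_Q\|_{L^\infty(Q)}
+\frac{\lambda_\Omega}2\|\chi_\beta[b](T)-\chi_T\|_{L^\infty(\Omega)}
+\frac{\lambda_\Sigma}2\|b\|_{L^2(\Sigma)}^2.
\]

\begin{remark}
In \cite{FH15} the admissible set is called closed, and its weak closedness is
what the proofs use. Norm closedness is enough for convex sets, but not in
general. For a unit vector $e$, the functions $k^{-1}\sin(2\pi kt/T)\,e$,
$k=1,2,\dots$, form a bounded and uniformly separated subset of $\cB$ on which
$\|b\|_{L^2(\Sigma)}$ has no minimum.
\end{remark}

\begin{lemma}\label{lem:j}
Let $b_k\to b$ weakly in $\cB$, and let either $\beta_k=\beta$ for all $k$ or
$\beta_k\to\beta=0$. Then $b_k\to b$ in $L^2(\Sigma)$ and
$j_{\beta_k}(b_k)\to j_\beta(b)$.
\end{lemma}

\begin{proof}
The embedding $\cB\hookrightarrow L^2(\Sigma)$ is compact by the Aubin--Lions
lemma. Apply Theorem \ref{thm:dep} to $(\beta_k,b_k)$ and $(\beta,b)$, with $K$
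taken from \eqref{eq:apriori}. Its last term tends to zero by
Lemma \ref{lem:res} and dominated convergence. Hence
$\chi_{\beta_k}[b_k]\to\chi_\beta[b]$ in $C([0,T];H^1)$. The convergence is
uniform on $\overline Q$, by \eqref{eq:apriori} and the inequality
$\|y\|_{L^\infty}^2\le C\|y\|_{W^{1,4}}^2\le C\|y\|_{H^1}\|y\|_{H^2}$.
\end{proof}

The adapted cost in part (ii) below goes back to \textsc{Barbu} \cite{Bar81},
and we use it as in \cite{FH15}.

\begin{theorem}\label{thm:oc}
Assume (A1)--(A4) and (O1)--(O3).
\begin{enumerate}
\item[(i)] For every $\beta\in[0,1)$, problem $(P_\beta)$ has a solution. Weak
cluster points of such solutions as $\beta\downarrow0$ solve $(P_0)$.
\item[(ii)] Let $\overline b$ solve $(P_0)$. Then
$\widetilde j_\beta(b):=j_\beta(b)+\frac12\|b-\overline b\|_{L^2(\Sigma)}^2$
has a minimizer $b_\beta$ in $\cB_{adm}$. For any choice of these,
$b_\beta\to\overline b$ weakly in $\cB$ and
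$\widetilde j_\beta(b_\beta)\to j_0(\overline b)$ as $\beta\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\cB_{adm}$ is weakly sequentially compact, so all the minimizers exist
by Lemma \ref{lem:j}. The same lemma allows us to let $\beta\downarrow0$ in the
inequality that expresses minimality, which proves (i). In (ii), the inequality
$\widetilde j_\beta(b_\beta)\le j_\beta(\overline b)$ shows that each weak
cluster point $b$ satisfies
\[
j_0(b)+\tfrac12\|b-\overline b\|_{L^2(\Sigma)}^2\le j_0(\overline b)\le j_0(b).
\]
Hence $b=\overline b$, and the values converge by Lemma \ref{lem:j}.
\end{proof}

\end{document}
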